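\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\iin}{\mathrm{in}}
\newcommand{\out}{\mathrm{out}}
\newcommand{\sgn}{\operatorname{sgn}}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lma}[thm]{Lemma}
\newtheorem{prp}[thm]{Proposition}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\title{Liouville bi-fillings with smooth skeleta from pseudo-Anosov maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We construct four-dimensional Liouville domains whose skeleton is a smooth closed hypersurface and which do not come from Anosov flows. This answers a question left open by Dimitroglou Rizell. The skeleta are hyperbolic three-manifolds that fibre over the circle with fibre of any genus $g\ge2$. The corresponding Liouville-Hamiltonian structures have $2g-2$ moduli, and the first Chern class can take any even value between $2-2g$ and $2g-2$ on the fibre. The main ingredient is a family of renormalisation fixed points for interval exchanges with power singularities.
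\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction and results}

A \textbf{Liouville domain} $(X,\lambda)$ is a compact manifold with a one-form for which $d\lambda$ is symplectic, and whose Liouville vector field $\zeta$, given by $\iota_\zeta d\lambda=\lambda$, points outwards along $\partial X$. Its \textbf{skeleton} consists of the points whose forward orbit stays in $X$. The first Liouville domains that cannot be deformed to Weinstein domains, due to McDuff \cite{McD}, are diffeomorphic to $M^3\times[-1,1]$. Domains of this form are called \textbf{trivial Liouville bi-fillings}. Mitsumatsu \cite{Mit} showed that three-dimensional Anosov flows give rise to such domains.

The simplest possible skeleton of a bi-filling is a smooth hypersurface. Dimitroglou Rizell \cite{DR} encoded this situation in the notion of a \textbf{Liouville-Hamiltonian structure}. On a closed oriented three-manifold $M$ this is a pair of smooth one-forms $(\eta,\beta)$ such that
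\begin{equation}\label{eq:LH}
\eta\wedge d\eta=0,\qquad \beta\wedge d\eta>0 .
\end{equation}
The structure is of \textbf{linear contact-deformation type} if, in addition,
\begin{equation}\label{eq:rep}
\beta\wedge d\eta+\eta\wedge d\beta>0 .
\end{equation}
Then $(M\times[-\epsilon,\epsilon]_s,\eta+s\beta)$ is a Liouville domain with skeleton $M\times\{0\}$. Conversely, \cite{DR} shows that every bi-filling with a smooth, nowhere characteristic and repelling skeleton has a completion of this form. That paper observes that all known examples come from Anosov flows, and leaves open whether there are others.

There were good reasons to expect that there are none. Hozoori \cite{Hoz} proved that if a three-dimensional skeleton is oriented, $C^1$-persistent and transverse to $\ker\lambda$, and $\lambda$ has no zeros, then the flow on the skeleton is Anosov. Ghys \cite{Ghy} proved that the smooth weak foliations of three-dimensional Anosov flows are the algebraic ones. Non-Anosov bi-fillings do exist; see Massoni \cite{Mas} and Hozoori \cite{Hoz}. However, those constructions only provide skeleta of low regularity. Smoothness is not an open condition, since it requires an exact solution of the equation in \eqref{eq:LH}.

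We show that this rigidity fails once $\eta$ is allowed to have zeros, as \eqref{eq:LH} permits. Let $f$ be a pseudo-Anosov map of a closed oriented surface $\Sigma$ of genus $g\ge2$, with orientable invariant foliations. Denote its set of singularities by $Z$. At $z\in Z$ each foliation has $2k_z\ge4$ prongs, and $\sum_z(k_z-1)=2g-2$. The mapping torus $M_f$ is hyperbolic by Thurston's theorem \cite{Thu}.

\begin{mainthm}\label{thm:a}
Assume that $f$ fixes every prong of every singularity and that $b_1(M_f)=1$. Choose any signs $\sigma_z=\pm1$, $z\in Z$. Then $M_f$ carries a smooth family $(\eta_a,\beta)$ of Liouville-Hamiltonian structures of linear contact-deformation type, where $a=(a_1,\dots,a_{2g-2})$ ranges over a non-empty open subset of $(\R_{>0}\setminus\{1\})^{2g-2}$. For small $\epsilon>0$ the Liouville domain
$$X=(M_f\times[-\epsilon,\epsilon]_s,\ \eta_a+s\beta)$$
has the following properties.
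\begin{enumerate}
\item Its skeleton is the smooth hypersurface $M_f\times\{0\}$.
\item The Liouville vector field vanishes precisely along $2g-2$ closed characteristics $\Delta_i$ of the skeleton. Along $\Delta_i$ its linearisation on $TM_f/T\Delta_i$ has the eigenvalues $1/(1-a_i)$ and $a_i/(a_i-1)$.
\item The first Chern class satisfies $\langle c_1(X),[\Sigma]\rangle=-\sum_z\sigma_z(k_z-1)$.
\end{enumerate}
\end{mainthm}

The eigenvalues in Part (2) are invariants of the one-form $\eta_a$. Hence the map from $a$ to the isomorphism class of the Liouville-Hamiltonian structure is finite-to-one. Part (3) separates these domains from the Anosov ones even as symplectic manifolds.

\begin{mainthm}\label{thm:b}
For every $g\ge2$ there are infinitely many closed hyperbolic three-manifolds $M$, fibred with fibre $\Sigma$ of genus $g$, with the following property. For each even integer $n$ with $|n|\le2g-2$ there is a Liouville domain $X\cong M\times[-1,1]$ whose skeleton is the smooth hypersurface $M\times\{0\}$ and for which $\langle c_1(X),[\Sigma]\rangle=n$. When $n\ne0$, the completion of $X$ is not symplectomorphic to the completion of the Liouville domain of any Anosov flow.
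\end{mainthm}

The idea of the construction is the following. The invariant measured foliations of $f$ give a pair of forms on $M_f$ that satisfies \eqref{eq:LH} and \eqref{eq:rep} except along the singular orbits. Near such an orbit the defect can be repaired by changing the first integral $xy$ of the foliation into $|x|^a|y|$. The holonomy across the singularity then becomes a power map. The separatrices are dense, so this change affects the transverse structure everywhere. Making that structure smooth again amounts to finding a fixed point of a renormalisation operator, which is done in Theorem \ref{thm:fixed}.

Expanding a renormalisation fixed point in the exponent of a singularity goes back to Collet--Eckmann--Lanford \cite{CEL}, and to Jonker--Rand \cite{JR} for circle maps; see also Eckmann--Epstein \cite{EE}. For interval exchanges without power singularities, the linearised operator was analysed by Ghazouani \cite{Gha}, and the analytic theory has recently been developed by Goncharuk--Gorbovickis--Yampolsky \cite{GGY}. The quantity $B_z$ used below is a version of the boundary invariant of Marmi--Moussa--Yoccoz \cite{MMY}. Our proof is independent of the results in these papers.

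\begin{rmk}
If no eigenvalue of $f^*$ on $H^1(\Sigma;\R)$ is a root of unity, then a power of $f$ satisfies the hypotheses of Theorem \ref{thm:a}. The assumption on $b_1$ is used only in Lemma \ref{lma:onto}, and we do not know whether it can be removed. We do not obtain a classification of smooth skeleta.
\end{rmk}

\section{Mapping tori and local models}

We start with the standard computation that produces the Liouville domain; cf.~\cite{DR}.

\begin{lma}\label{lma:domain}
If $(\eta,\beta)$ satisfies \eqref{eq:LH} and \eqref{eq:rep} on a closed three-manifold $M$, then $\lambda=\eta+s\beta$ makes $M\times[-\epsilon,\epsilon]$ a Liouville domain with skeleton $M\times\{0\}$ for all small $\epsilon>0$.
\end{lma}
\begin{proof}
The form $(d\lambda)^2=2\,ds\wedge(\beta\wedge d\eta+s\,\beta\wedge d\beta)$ is a volume form for small $s$. Restricting the identity $\iota_\zeta(d\lambda)^2=2\lambda\wedge d\lambda$ to a level set of $s$ gives
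$$ds(\zeta)=s\cdot\frac{\beta\wedge d\eta+\eta\wedge d\beta+s\,\beta\wedge d\beta}{\beta\wedge d\eta+s\,\beta\wedge d\beta}.$$
The fraction is positive for small $s$.
\end{proof}

\subsection{A degenerate Liouville-Hamiltonian structure}

Equip $\Sigma$ with the translation structure $dx+i\,dy$ in which
$$f^*dx=\Lambda^{-1}dx,\qquad f^*dy=\Lambda\,dy,\qquad \Lambda=e^\kappa>1;$$
see \cite{FLP}. There are no horizontal or vertical saddle connections, and every infinite half-leaf in these two directions is dense. Write $M=M_f=(\Sigma\times\R_t)/F$, where $F(p,t)=(f(p),t-1)$, and orient it by $dt\wedge dx\wedge dy$. Away from the singular orbits the forms
$$\eta_0=e^{\kappa t}dy,\qquad \beta_0=-e^{-\kappa t}dx$$
are $F$-invariant. They satisfy $d\eta_0=\kappa\,dt\wedge\eta_0$ and
\begin{equation}\label{eq:base}
\eta_0\wedge d\eta_0=0,\qquad \beta_0\wedge d\eta_0=\eta_0\wedge d\beta_0=\kappa\,dt\wedge dx\wedge dy .
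\end{equation}

Fix $z\in Z$, put $k=k_z$, and normalise $x(z)=y(z)=0$. Near the orbit of $z$ the functions $U=e^{-\kappa t}x$ and $Y=e^{\kappa t}y$ are $F$-invariant, and
$$\eta_0=dY-\kappa Y\,dt,\qquad \beta_0=-dU-\kappa U\,dt .$$
Fix a small $\rho>0$. Since $f$ fixes the prongs, the tube $T_z=\{|U+iY|\le\rho\}$ is the product of $S^1_t$ and a disc on which $U+iY$ is a $k$-fold cover branched at the centre. Let $T_z'\subset T_z$ be the tube of radius $\rho/2$. Choose a function $\chi_z(U,Y)$ supported in the interior of $T_z'$ and equal to one on the tube of radius $\rho/4$. Then choose $\delta>0$, followed by $\tau>0$, such that for all $z$
\begin{equation}\label{eq:constants}
\delta\,|\partial_U\chi_z|<\kappa,\qquad 3\tau^k<\rho/4,\qquad 2\kappa\tau^k<\delta .
\end{equation}

Let $Q$ be the degree $k$ polynomial defined by $Q(2\tau\cos\theta)=2\tau^k\cos k\theta$. Its critical points $w=p_j=2\tau\cos(j\pi/k)$, $1\le j\le k-1$, are real and simple, and its critical values are $\pm2\tau^k$. Over the annulus $3\tau^k\le|U+iY|\le\rho$, both the above branched cover and $Q$ are connected $k$-fold covers. We can therefore replace the disc by $\{w\in\C:|Q(w)|\le\rho\}$ and set
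$$U+iY=Q(w),\qquad w=w_1+iw_2 .$$
This is a meridional refilling of a solid torus, so it does not change $M$. From now on $M$ has the resulting smooth structure. The forms $\eta_0$ and $\beta_0$ are smooth on all of $M$. In $T_z$ the three-form in \eqref{eq:base} equals $\kappa|Q'|^2dt\wedge dw_1\wedge dw_2$. It vanishes exactly along the $2g-2$ circles
$$\Delta_{z,j}=\{p_j\}\times S^1 .$$

\subsection{The local models}\label{sec:model}

The set $\{\operatorname{Im}Q=0\}$ is a tree. It consists of the real axis $L_0$ and disjoint curves $L_1,\dots,L_{k-1}$, where $L_j$ crosses $L_0$ orthogonally at $p_j$. The $2k$ ends of these curves are the horizontal prongs at $z$. Since $Y=\operatorname{Im}Q$ is regular away from the $p_j$ and non-degenerate at them, we can write $Y=h_0h_1\cdots h_{k-1}$, where $h_j$ is a smooth defining function of $L_j$.

Given positive numbers $a_0=1,a_1,\dots,a_{k-1}$ and $\kappa_z$, consider on $T_z$ the form
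\begin{equation}\label{eq:model}
\eta^{\mathrm{loc}}=Y\Big(\sum_{j=0}^{k-1}a_j\frac{dh_j}{h_j}-\kappa_z\,dt\Big).
\end{equation}
It is smooth, and it equals $\eta_0$ when all $a_j=1$ and $\kappa_z=\kappa$. It is integrable, since $\eta^{\mathrm{loc}}/Y$ is closed where $Y\ne0$. It vanishes exactly along the circles $\Delta_{z,j}$, near which
\begin{equation}\label{eq:node}
\eta^{\mathrm{loc}}=Q''(p_j)\big((w_1-p_j)\,dw_2+a_jw_2\,dw_1\big)+O(|w-p_j|^2).
\end{equation}
In particular $d\eta^{\mathrm{loc}}=(1-a_j)Q''(p_j)\,dw_1\wedge dw_2$ along $\Delta_{z,j}$.

If the horizontal prong $H$ is an end of $L_j$, put $a_H=a_j$ and define, for $t\in\R$,
\begin{equation}\label{eq:uH}
u_H=\sgn(Y)\Big(e^{-\kappa_zt}\prod_i|h_i|^{a_i}\Big)^{1/a_H}.
\end{equation}
In the shell $T_z\setminus\operatorname{int}T_z'$ this function is a smooth submersion along $H$ and in the two adjacent sectors. There $\eta^{\mathrm{loc}}$ is a positive multiple of $du_H$. Moreover $u_H\circ F=e^{\kappa_z/a_H}u_H$, and $u_H=y$ in the unperturbed case. In the sector between two prongs $H$ and $H'$ we have $|u_{H'}|=|u_H|^{a_H/a_{H'}}$.

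It remains to extend the foliations $\ker\eta^{\mathrm{loc}}$ to all of $M$.

\section{Renormalisation fixed points with power singularities}

\subsection{A Markov partition}\label{sec:markov}

Let $\cH_0$ be a union of short initial segments of all horizontal prongs. Extend every vertical prong until it first meets $\cH_0\setminus Z$, and denote the union of these segments by $\cV$. Then extend every segment of $\cH_0$ strictly further, until it first meets $\cV$, and denote the union by $\cH$. From now on a \emph{prong} means one of these finite segments. Since $f(\cH_0)\subset\cH_0$, we get
$$f^{-1}(\cV)\subset\cV,\qquad f(\cH)\subset\cH .$$
There are no saddle connections, so apart from $Z$ the vertices of $\cV\cup\cH$ are T-junctions. These are the tips of the vertical prongs, which lie in the interior of $\cH$, and the tips of the horizontal prongs, which lie in the interior of $\cV$. The complementary regions have convex corners and contain no closed leaves, so they are rectangles by the Gauss--Bonnet formula. Points of $Z$ occur on a rectangle only as corners.

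Orient the horizontal leaves by $dx$. A vertical prong $v$ at $z$ has an incoming horizontal prong $\iin(v)$ on its left and an outgoing one $\out(v)$ on its right. A horizontal prong $H$ lies between an upward prong $H^\uparrow$ and a downward prong $H^\downarrow$.

Parametrise each vertical prong by the value of $y$ measured from its singularity. The left side of a rectangle $R$ is then an interval $I_R$ in some prong. The horizontal holonomy from the left side to the right side is a translation $g_R^0(u)=u+t_R$.

Let $G$ be the graph with one vertex for each vertical prong and one edge, oriented from left to right, for each rectangle. It is a ribbon graph with one boundary cycle running around each component $\cH_z$ of $\cH$. Hence it is a spine of $\Sigma\setminus Z$. The strip $f^{-1}(R)$ runs horizontally through rectangles $R_1,\dots,R_m$, and crosses vertical prongs $v_1,\dots,v_{m-1}$ between them. These intermediate crossings are closed intervals that \emph{do not contain} $0$, because $R$ has no singularity in the interior of a horizontal side.

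Define $A$ on the space $C^1(G)$ of real cochains by $(Ac)_R=\sum_ic_{R_i}$. It is induced by a map of $G$ that fixes all vertices and represents $f^{-1}$.

\begin{lma}\label{lma:A}
The numbers $\Lambda$ and $\Lambda^{-1}$ are algebraically simple eigenvalues of $A$. The vector of widths $(\omega_R)$ of the rectangles is an eigenvector for $\Lambda$, and $(t_R)$ is an eigenvector for $\Lambda^{-1}$.
\end{lma}
\begin{proof}
The eigenvector equations express the action of $f$ on $dx$ and $dy$. The vector $(t_R)$ is non-zero since it represents $-[dy]$. The matrix $A$ is non-negative, and it is irreducible since $f$ is transitive. So $\Lambda$ is simple by the Perron--Frobenius theorem.

Now $A$ is the identity on coboundaries and on $H^1(\Sigma\setminus Z)/H^1(\Sigma)$. Its remaining eigenvalues are those of the symplectic map $(f^{-1})^*$ of $H^1(\Sigma)$. Therefore $\Lambda^{-1}$ is simple as well.
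\end{proof}

\subsection{The fixed point equation}

Fix $d>0$ smaller than the distance from $0$ to every intermediate crossing. Let $D_R\subset\C$ be the open $d$-neighbourhood of $I_R$. Let $\cB$ be the real Banach space of tuples $\xi=(\xi_R)$, where $\xi_R$ is holomorphic on $D_R$, real on the real axis, and bounded together with its first three derivatives.

To every vertical prong $v$ we assign an exponent $r_v$ close to $1$ and a number $\ell_v$ close to $\kappa$. Set
$$P_v(u)=\sgn(u)|u|^{r_v},\qquad \mu_v^{\iin}(u)=e^{\ell_v}u,\qquad \mu_v^{\out}(u)=e^{r_v\ell_v}u,$$
so that
\begin{equation}\label{eq:equiv}
P_v\circ\mu_v^{\iin}=\mu_v^{\out}\circ P_v .
\end{equation}
One should think of $v$ as carrying an incoming and an outgoing coordinate, related by $P_v$. A tuple $g\in\cB$ close to $g^0$ is a perturbed holonomy, with $g_R$ going from the outgoing coordinate on the left prong $v$ of $R$ to the incoming coordinate on its right prong $v'$. The \textbf{renormalisation} of $g$ is
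$$\cR(g)_R=\mu_{v'}^{\iin}\circ g_{R_m}\circ P_{v_{m-1}}\circ\cdots\circ P_{v_1}\circ g_{R_1}\circ(\mu_v^{\out})^{-1}.$$

At the base point $(g,r,\ell)=(g^0,1,\kappa)$ we have $\cR(g^0)=g^0$. There the successive images of $D_R$ are $d/\Lambda$-neighbourhoods of subintervals of the $I_{R_i}$ and of the intermediate crossings. They are thus relatively compact in $D_{R_i}$ and bounded away from the imaginary axis, respectively. Each $P_v$ extends holomorphically to the two open half-planes $\pm\operatorname{Re}u>0$. Consequently $\cR$ is a smooth $\cB$-valued function of $(g,r,\ell)$ near the base point.

Let $H$ be an outgoing horizontal prong whose tip lies on the vertical prong $v$ at the point $q\ne0$. Follow the upper side of $H$, and compose the maps $g_R$ of the rectangles along it with the maps $P$ of the vertical prongs that separate them. This gives a local diffeomorphism $W_H^\uparrow$ from a neighbourhood of $0$ in the outgoing coordinate of $H^\uparrow$ to a neighbourhood of $q$ in the incoming coordinate of $v$. The lower side gives $W_H^\downarrow$. For an incoming prong $H$ we define $W_H^{\uparrow}$ and $W_H^{\downarrow}$ in the same way, moving away from the singularity and using the inverse maps. The roles of the incoming and outgoing coordinates are then interchanged.

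\begin{thm}\label{thm:fixed}
Let $a=(a_H)$ be any collection of weights on the horizontal prongs that is sufficiently close to $(1,\dots,1)$. There are $g\in\cB$ and positive numbers $\kappa_z$ and $c_v$, depending smoothly on $a$ and equal to $g^0$, $\kappa$ and $1$ when $a=(1,\dots,1)$, with the following properties. Put
$$r_v=a_{\iin(v)}/a_{\out(v)},\qquad \ell_v=\kappa_z/a_{\iin(v)}$$
for each vertical prong $v$ at $z$. Then:
\begin{enumerate}
\item $\cR(g)=g$;
\item for every horizontal prong $H$, on a fixed neighbourhood of $u=0$,
$$W_H^\uparrow\big(c_{H^\uparrow}^{1/a_H}u\big)=W_H^\downarrow\big(c_{H^\downarrow}^{1/a_H}u\big).$$
\end{enumerate}
\end{thm}

Part (2) says that the two sides of each separatrix fit together analytically. In the proof we allow one additional unknown at each singularity, and show afterwards that it vanishes. Choose one vertical prong $v_z$ at each $z$, and let
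$$r_v=e^{m_v}a_{\iin(v)}/a_{\out(v)},\qquad\text{where } m_{v_z}=m_z \text{ and all other } m_v=0 .$$
The $\ell_v$ are treated as independent unknowns. Define
$$\delta_H=\log(W_H^\uparrow)'(0)-\log(W_H^\downarrow)'(0),\qquad
B_z=\sum_{H\ \out}a_H\delta_H-\sum_{H\ \iin}a_H\delta_H,$$
where the sums run over the outgoing and the incoming prongs at $z$. We will solve
\begin{equation}\label{eq:system}
\Psi_a(g,\ell,m)\coloneqq\big(\cR(g)-g,\ (B_z)_z\big)=0 .
\end{equation}

The following identity is used twice. Write $\mu_H^\uparrow,\mu_H^\downarrow$ for the maps $\mu^{\out}$ of $H^\uparrow,H^\downarrow$ if $H$ is outgoing, and for their maps $\mu^{\iin}$ if $H$ is incoming.

\begin{lma}\label{lma:identity}
For each $H$ there is an analytic map $\Phi_H$ near $q$, depending smoothly on $(g,r,\ell)$ and equal to $u\mapsto q+\Lambda(u-q)$ at the base point, such that for both $*=\uparrow$ and $*=\downarrow$
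$$W_H^*[\cR(g)]=\Phi_H\circ W_H^*[g]\circ(\mu_H^*)^{-1}.$$
\end{lma}
\begin{proof}
Suppose that $H$ is outgoing with its tip on $v$; the other case is symmetric. Insert the definition of $\cR(g)$ into $W_H^*$. By \eqref{eq:equiv} the linear maps at the junctions cancel. What remains is the composition along the corresponding side of $f^{-1}(H)$, preceded by $(\mu_H^*)^{-1}$ and followed by $\mu_v^{\iin}$.

The segment $f^{-1}(H)$ begins with $H$, which contributes $W_H^*[g]$. The rest of it runs through the interiors of rectangles and meets no tip of a vertical prong. It therefore contributes the same composition $E_H$ on both sides. At the base point $E_H$ is the translation taking $q$ to $q/\Lambda$. Put $\Phi_H=\mu_v^{\iin}\circ E_H$.
\end{proof}

\subsection{The linearised equation}

Take $a=(1,\dots,1)$. The differential of $\cR$ at the base point has the form $(\xi,\dot\ell,\dot m)\mapsto L\xi+N\dot\ell+K\dot m$. With $v,v'$ the left and right prongs of $R$,
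\begin{align*}
(L\xi)_R(u)&=\Lambda\sum_{i=1}^m\xi_{R_i}\big(u/\Lambda+t_{R_1}+\dots+t_{R_{i-1}}\big),\\
(N\dot\ell)_R(u)&=\dot\ell_{v'}\,(u+t_R)-\dot\ell_v\,u .
\end{align*}
We will not need a formula for $K$. The differential of $B_z$ with respect to $g$ is
$$b_z(\xi)=\sum_{\text{bottom of }R\,\subset\,\cH_z}\xi_R'(\min I_R)\ -\sum_{\text{top of }R\,\subset\,\cH_z}\xi_R'(\max I_R).$$
Write $b=(b_z)\colon\cB\to\R^Z$.

\begin{lma}\label{lma:bianchi}
We have $b_z\big((L-1)\xi+N\dot\ell+K\dot m\big)=\pm\kappa\,\dot m_z$, where the sign depends only on $v_z$.
\end{lma}
\begin{proof}
Take the logarithmic derivative at $0$ in Lemma \ref{lma:identity}, and then the first variation at the base point. Since $\Phi_H$ is affine there, the variation of $\log\Phi_H'(W_H^*(0))$ is the same for both sides of $H$.

Hence the variation of $\delta_H[\cR(g)]-\delta_H[g]$ is $\dot\nu_{H^\downarrow}-\dot\nu_{H^\uparrow}$. Here $\dot\nu_v=\dot\ell_v+\kappa\dot m_v$ if $H$ is outgoing, and $\dot\nu_v=\dot\ell_v$ if $H$ is incoming. Every vertical prong is adjacent to exactly one prong of each kind, so the terms $\dot\ell_v$ cancel in $B_z$.

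Finally, the explicit dependence on $m$ is the same in $B_z[\cR(g)]$ and in $B_z[g]$ to first order. The variation of their difference is therefore the left-hand side of the claimed identity.
\end{proof}

\begin{lma}\label{lma:onto}
The map $b$ is surjective, and $(\xi,\dot\ell)\mapsto(L-1)\xi+N\dot\ell$ maps the space of pairs with $\xi\in\ker b$ onto $\ker b$. The operator $L-1$ is Fredholm.
\end{lma}
\begin{proof}
Let $\cP_j\subset\cB$ be the $L$-invariant subspace of tuples of polynomials of degree at most $j$. Identify $\cP_j/\cP_{j-1}$ with $C^1(G)$ by taking $j$-th derivatives. Then $L$ acts on this quotient as $\Lambda^{1-j}A$.

On $\cP_1/\cP_0$ the functional $b_z$ is evaluation on the boundary cycle of $G$ around $z$. So $b(\cP_1)$ is the hyperplane of vectors with sum zero. On $\cP_2$ we have
$$\sum_zb_z(\xi)=-\sum_R|I_R|\,\xi_R'' .$$
It follows that $b(\cP_2)=\R^Z$. By Lemma \ref{lma:bianchi} the map in the statement takes values in $\ker b$. We check surjectivity on each of the four successive quotients of $\ker b$.

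\emph{The quotient $\ker b/(\ker b\cap\cP_2)=\cB/\cP_2$.} Use the norm $\max_R\sup_{D_R}|\xi_R'''|/\omega_R$. Since $A\omega=\Lambda\omega$, the operator $L$ has norm at most $\Lambda^{-2}\cdot\Lambda<1$. So $L-1$ is invertible on this quotient, which also proves the Fredholm property.

\emph{Degree two.} The quotient is the invariant hyperplane $\{\sum_R|I_R|\xi''_R=0\}$. The functional that defines it is a left eigenvector of $\Lambda^{-1}A$ for the eigenvalue $1$. This eigenvalue is simple by Lemma \ref{lma:A}, so $\Lambda^{-1}A-1$ is invertible on the hyperplane.

\emph{Degree one.} The quotient consists of the cochains that vanish on all boundary cycles. The terms $N\dot\ell$ give all coboundaries. Modulo coboundaries we obtain $H^1(\Sigma)$, where $L$ acts as $(f^{-1})^*$. This map does not have the eigenvalue $1$, because $b_1(M)=1$.

\emph{Degree zero.} On $\cP_0$ we have $L=\Lambda A$. By Lemma \ref{lma:A} the image of $\Lambda A-1$ is a complement to the line spanned by $(t_R)$. Finally, $N(1,\dots,1)=(t_R)$.
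\end{proof}

\subsection{Proof of Theorem \ref{thm:fixed}}

We claim that the differential of $\Psi_{(1,\dots,1)}$ at the base point is surjective. Let $(\varphi,e)\in\cB\oplus\R^Z$ be given. By Lemma \ref{lma:bianchi} we can choose $\dot m$ with $b(K\dot m)=b(\varphi)$. Next choose $\xi_0$ with $b(\xi_0)+\partial_mB\cdot\dot m=e$. Then $\varphi-K\dot m-(L-1)\xi_0$ lies in $\ker b$. By Lemma \ref{lma:onto} it equals $(L-1)\xi_1+N\dot\ell$ for some $\xi_1\in\ker b$ and some $\dot\ell$. So $(\xi_0+\xi_1,\dot\ell,\dot m)$ is a preimage of $(\varphi,e)$.

The kernel of the differential is finite-dimensional, hence complemented. The implicit function theorem now gives solutions $(g,\ell,m)$ of \eqref{eq:system} that depend smoothly on $a$ and start at the base point.

For such a solution Lemma \ref{lma:identity} reads
$$W_H^*\circ\mu_H^*=\Phi_H\circ W_H^*,\qquad *=\uparrow,\downarrow .$$
The map $\Phi_H$ is close to an expanding affine map, so it has a unique fixed point near $q$. Both $W_H^\uparrow(0)$ and $W_H^\downarrow(0)$ must equal this point. Differentiating at $0$ gives $\mu_H^\uparrow=\mu_H^\downarrow$. The analytic germ $(W_H^\downarrow)^{-1}\circ W_H^\uparrow$ commutes with this linear expansion, and is therefore linear. Thus
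\begin{equation}\label{eq:linear}
W_H^\uparrow(u)=W_H^\downarrow(e^{\delta_H}u).
\end{equation}

Put $\kappa_v=a_{\iin(v)}\ell_v$. The equality $\mu_H^\uparrow=\mu_H^\downarrow$ says that $\kappa_v$ takes the same value on the two sides of an incoming prong. It also says that $e^{m_v}\kappa_v$ takes the same value on the two sides of an outgoing prong. Of these $2k_z$ equalities around $z$, only the one for $\out(v_z)$ involves $m_z$. The others show that all $\kappa_v$ at $z$ have a common value $\kappa_z>0$. The remaining one then gives $m_z=0$. This proves Part (1), with the stated values of $r_v$ and $\ell_v$.

By \eqref{eq:linear}, Part (2) is equivalent to the equations
$$\log c_{H^\downarrow}-\log c_{H^\uparrow}=a_H\delta_H .$$
These form a cyclic system around each $z$, whose only compatibility condition is $B_z=0$. Normalising $c_{v_z}=1$ gives a solution that is smooth in $a$. \qed

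\section{The Liouville-Hamiltonian structures (Theorems \ref{thm:a} and \ref{thm:b})}

From now on the parameter is $a=(a_{z,j})\in\R^{2g-2}$, close to $\mathbf 1=(1,\dots,1)$. It determines weights $a_H$ as in Subsection \ref{sec:model}. Let $g$, $\kappa_z$, $c_v$ be given by Theorem \ref{thm:fixed}. We assume that $\rho$ was chosen so small that the tubes $T_z$ meet only the corner regions, at $z$, of the pieces used below.

\subsection{From the fixed point to a foliation}

We use the following form of the principle that a deformation of the holonomy is realised by a deformation of the foliation; cf.~Bonatti--Haefliger \cite{BH}.

\begin{lma}\label{lma:deform}
Let a compact subset of a manifold be covered by finitely many open sets $O_i$ with submersions $y_i\colon O_i\to\R$. Suppose that $y_i=\gamma_{ij}^{\mathbf 1}\circ y_j$ on each component of $O_i\cap O_j$. Here the $\gamma_{ij}^a$ are local diffeomorphisms, defined near the closures of the relevant ranges, that depend smoothly on $a$ and satisfy the cocycle identities.

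Then, after shrinking the cover and for $a$ near $\mathbf 1$, there are submersions $y_i^a$ depending smoothly on $a$ with $y_i^{\mathbf 1}=y_i$ and $y_i^a=\gamma_{ij}^a\circ y_j^a$. If such functions are already given on an open set $O$, they can be kept near any compact subset of $O$.
\end{lma}
\begin{proof}
Argue by induction on $i$. On the part of $O_i$ covered by $O$ and by the earlier charts, the function $y_i^a$ is prescribed, and the cocycle identities make the prescription unambiguous. Interpolate between it and $y_i$ by a cut-off function, and shrink the earlier sets accordingly. For $a$ near $\mathbf 1$ the result is $C^1$-close to $y_i$, and hence a submersion.
\end{proof}

\begin{prp}\label{prp:foliation}
For $a$ near $\mathbf 1$ there are one-forms $\eta_a$ on $M$, depending smoothly on $a$, such that $\eta_{\mathbf 1}=\eta_0$ and $\eta_a\wedge d\eta_a=0$. On each $T_z'$ the form $\eta_a$ is the model \eqref{eq:model} with parameters $a_{z,j}$ and $\kappa_z$.
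\end{prp}
\begin{proof}
Away from the singular orbits, $M$ is decomposed into the boxes $R\times[0,1]$, where $(p,1)$ is identified with $(f(p),0)$. On the box of $R$ let $y_R$ be the coordinate of the left side of $R$, extended to be constant along the leaves of $\ker\eta_0$. We assign a perturbed transition map to each face between two boxes.

\begin{enumerate}
\item[(a)] \emph{A face in a vertical prong $v$}, with $R$ on its left and $R'$ on its right. Put $y_{R'}=P_v\circ g_R(y_R)$.
\item[(b)] \emph{A face in a horizontal prong $H$.} Introduce an auxiliary coordinate $u$. For a rectangle $R$ along the side $*$ of $H$, express $y_R$ in terms of $u$ by applying to $c_{H^*}^{1/a_H}u$ the initial part of $W_H^*$ that ends in the outgoing coordinate on the left side of $R$. The transition across $H$ is obtained by eliminating $u$.
\item[(c)] \emph{A face in the fibre}, where the $i$-th piece of $f^{-1}(R)$, lying in $R_i\times\{1\}$, is glued to $R\times\{0\}$. With $v$ the left prong of $R$, put
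$$y_R=\mu_v^{\out}\circ\big(P_{v_{i-1}}\circ g_{R_{i-1}}\circ\cdots\circ P_{v_1}\circ g_{R_1}\big)^{-1}(y_{R_i}).$$
\end{enumerate}

Outside a smaller tube around the singular orbits, all these maps are analytic on fixed neighbourhoods of the ranges of the faces. They depend smoothly on $a$, and for $a=\mathbf 1$ they are the actual transition maps. We check that their composition around each non-singular edge is the identity.

\emph{Edges of the form (T-junction)$\,\times[0,1]$.} At the tip of a vertical prong the relation holds by the definition in (b). At the tip of a horizontal prong it is Part (2) of Theorem \ref{thm:fixed}.

\emph{Vertical edges in the fibre.} Seen from $t=1$, the edges in the fibre lie in $\cV\cup f^{-1}(\cH)$. Along $\cV\setminus f^{-1}(\cV)$ the relation holds by the definition in (c). Along $f^{-1}(\cV)$ it follows from $\cR(g)=g$ together with \eqref{eq:equiv}.

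\emph{Horizontal edges in the fibre.} Continue the coordinate $u$ of $H$ along $f^{-1}(H)$ by means of (a). By Part (2) of Theorem \ref{thm:fixed}, the continuations from the two sides of $H$ agree. Now express (c) in the coordinate $u$ on both levels $t=1$ and $t=0$. By the relations for the vertical edges, the resulting map is the same all along a given side of $f^{-1}(H)$. At the singular end it is $\mu_H^*$, which is multiplication by $e^{\kappa_z/a_H}$ for both sides. This is the required relation.

The link of a vertex is simply connected, so the edge relations imply all cocycle identities. After subdividing the boxes, with the identity as transition across each new face, thin neighbourhoods of the cells give a cover as in Lemma \ref{lma:deform} of the complement of the interiors of the tubes $T_z'$.

Near the shells $T_z\setminus\operatorname{int}T_z'$ we prescribe the functions using \eqref{eq:uH}. Let $R$ have a corner at $z$ between the prongs $v$ and $H$. Near this corner put
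$$y_R^a=c_v^{1/a_H}u_H\ \ \text{if $H$ is outgoing},\qquad
g_R(y_R^a)=c_v^{1/a_H}u_H\ \ \text{if $H$ is incoming}.$$
These functions satisfy (a), because $|u_{\out(v)}|=|u_{\iin(v)}|^{r_v}$. They satisfy (b) with $u=u_H$. They satisfy (c), because $u_H\circ F=e^{\kappa_z/a_H}u_H$ and $\cR(g)=g$.

Lemma \ref{lma:deform} extends them to local first integrals $y_R^a$ of a co-oriented foliation, which agrees with $\ker\eta^{\mathrm{loc}}$ near $\partial T_z'$. Combine the forms $e^{\kappa t}dy_R^a$ and the models $\eta^{\mathrm{loc}}$ by a fixed partition of unity in which only the model occurs on $T_z'$. On overlaps these forms are positive multiples of each other, so the result $\eta_a$ is integrable. For $a=\mathbf 1$ all of them equal $\eta_0$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:a}}

Put
$$\beta=\beta_0+\sum_z\sigma_z\delta\,\chi_z\,dt,\qquad
\Omega_1(a)=\beta\wedge d\eta_a,\qquad \Omega_2(a)=\eta_a\wedge d\beta .$$
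We need $\Omega_1>0$ and $\Omega_1+\Omega_2>0$. At $a=\mathbf 1$ both forms are given by \eqref{eq:base} outside the tubes. Inside $T_z$,
$$\Omega_1(\mathbf 1)=\kappa\,dt\wedge dU\wedge dY,\qquad
\Omega_2(\mathbf 1)=(\kappa-\sigma_z\delta\,\partial_U\chi_z)\,dt\wedge dU\wedge dY .$$
By \eqref{eq:constants} both are non-negative everywhere, and positive away from the circles $\Delta_{z,j}$.

Along $\Delta_{z,j}$ we have $\eta_a=0$ and $\beta=(\sigma_z\delta-\kappa Q(p_j))\,dt$. So there $\Omega_2(a)=0$, and by \eqref{eq:node}
$$\Omega_1(a)=\big(\sigma_z\delta-\kappa Q(p_j)\big)(1-a_{z,j})\,Q''(p_j)\ dt\wedge dw_1\wedge dw_2 .$$
The first factor has the sign $\sigma_z$ by \eqref{eq:constants}. Consider the path
$$a_{z,j}(\varepsilon)=1-\varepsilon\,\sigma_z\sgn Q''(p_j).$$
The $\varepsilon$-derivatives of $\Omega_1$ and $\Omega_1+\Omega_2$ are positive along the circles. By continuity they are positive on a fixed neighbourhood of the circles for all small $\varepsilon$. Both forms are non-negative at $\varepsilon=0$, so they are positive on this neighbourhood for small $\varepsilon>0$. On its compact complement they are positive by continuity.

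Hence $(\eta_{a(\varepsilon)},\beta)$ satisfies \eqref{eq:LH} and \eqref{eq:rep} for small $\varepsilon>0$. The inequalities are open conditions, so they hold for all $a$ near such an $a(\varepsilon)$. Lemma \ref{lma:domain} gives Part (1).

The zeros of $\zeta$ lie in the skeleton, where they are the zeros of $\eta_a$. These are exactly the circles $\Delta_{z,j}$. By \eqref{eq:node} the circles are tangent to $\ker d\eta_a$, and the solution of $\iota_\zeta d\eta_a=\eta_a$ is
$$\zeta=\frac{1}{1-a_{z,j}}(w_1-p_j)\,\partial_{w_1}+\frac{a_{z,j}}{a_{z,j}-1}\,w_2\,\partial_{w_2}$$
modulo $\partial_t$ and terms of higher order. This proves Part (2).

Let $\mathcal C\in\ker d\eta_a$ be the vector field with $\beta(\mathcal C)=1$. Along the skeleton $TX$ is the sum of the trivial symplectic bundle $\langle\partial_s,\mathcal C\rangle$ and the bundle $\ker\beta\subset TM$, oriented by $d\eta_a$. So $c_1(X)$ is the Euler class of $\ker\beta$. The field $\zeta$ is a section of this bundle. It vanishes transversally along the circles, with index $-1$ since its two eigenvalues have opposite signs. Thus $c_1(X)$ is Poincar\'e dual to $-\sum[\Delta_{z,j}]$, where the circles are oriented by $\mathcal C$. Along $\Delta_{z,j}$ the sign of $dt(\mathcal C)$ is $\sigma_z$, so this circle has intersection number $\sigma_z$ with the fibre. This proves Part (3). \qed

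\subsection{Proof of Theorem \ref{thm:b}}

Lanneau--Liechti \cite[Theorem 1]{LL} showed that every stratum of Abelian differentials of genus $g$ contains a surface with an affine pseudo-Anosov map whose stretch factor has algebraic degree $2g$. Take such a map $f$ in the stratum where all zeros are simple. Then $k_z=2$ for all $z$, and $|Z|=2g-2$.

The characteristic polynomial of $f^*$ on $H^1(\Sigma)$ has degree $2g$ and has $\pm\Lambda$ as a root. It is therefore irreducible, and none of its roots is a root of unity. Hence every power of $f$ that fixes all prongs satisfies the hypotheses of Theorem \ref{thm:a}. The mapping tori of these powers are hyperbolic with distinct volumes. As the signs vary, $-\sum_z\sigma_z$ takes every even value between $2-2g$ and $2g-2$.

Finally, in the Liouville domain of an Anosov flow \cite{Mit}, the contact structures on the boundary contain the non-vanishing generator of the flow. Their Euler classes vanish. The domain retracts onto either boundary component, so its first Chern class vanishes too. Since $c_1$ is preserved by symplectomorphisms, the last claim follows. \qed

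\end{document}
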